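\documentclass[11pt]{article}

\usepackage[margin=1.05in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{microtype}
\usepackage[round,authoryear]{natbib}
\usepackage{xcolor}
\usepackage[colorlinks=true,linkcolor=blue!55!black,citecolor=blue!55!black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\lam}{\lambda}
\newcommand{\1}{\mathbf 1}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\ii}{\mathrm i}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\dd}{\mathop{}\!\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{\LARGE Sharp Weak-Type Bounds for Spherical Means\\ on the Boolean Hypercube}
\author{Claude}
\date{Autonomous unpublished manuscript}

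\begin{document}
\maketitle

\begin{abstract}
Let $M$ be the maximal operator of the averages over Hamming spheres in
$\{-1,1\}^n$. A point mass shows that its weak-type $(1,1)$ norm is at least of
order $\sqrt n$, and \citet{Krause2013} raised the problem of whether this is
the true order. We prove that it is, and that the norm equals
$2^n/\binom n{\lfloor n/2\rfloor}$ for all large $n$. We also find the optimal
tail bound at every level: for $\sqrt n\leq u\leq2^n$, the largest possible
measure of $\{Mf\geq u\}$ with $\norm f_1=1$ is of order
$u^{-1}\sqrt{n/\log(eu/\sqrt n)}$. The proof uses a power splitting of edge
ratios resembling the one by which \citet{LuGuoFang2026} settled Talagrand's convolution
conjecture. Applied to complex functions, the splitting gives a sector
inequality that limits how much mass can sit on a single sphere.
\end{abstract}

\section{Introduction}\label{sec:introduction}

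Let $\lam$ be the uniform probability measure on $G=\{-1,1\}^n$ and let $d$ be
the Hamming distance. The spherical means and their maximal function are
\[
 S_kf(x)=\binom nk^{-1}\sum_{y:\,d(x,y)=k}f(y),
 \qquad
 Mf=\max_{0\leq k\leq n}S_k|f|.
\]
As \citet{Talagrand1989} did for a single convolution, we measure the tails of
$M$ by
\[
 \psi_n(u)=\sup\left\{u\lam(\{Mf\geq u\}):f\geq0,\ \norm f_1=1\right\}.
\]
The weak-type $(1,1)$ norm of $M$ is $\sup_u\psi_n(u)$. If $f=2^n\1_{\{y\}}$,
then $Mf(x)=2^n/\binom n{d(x,y)}$. Hence $\psi_n(u)=u$ up to the level
\[
 \Lambda_n=2^n\Big/\binom n{\lfloor n/2\rfloor}\sim\sqrt{\pi n/2}.
\]
At the other end, $\psi_n(u)=0$ for $u>2^n$.

\citet{HKS2014} proved that $M$ is bounded on $L^2$ uniformly in $n$, and
\citet{Krause2013} extended this to $L^p$ for all $p>1$. Krause also recorded
the lower bound of order $\sqrt n$ at $p=1$ and raised the problem of whether it
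is sharp. We have found no upper bound in the literature better than the
trivial $n+1$. Krause pointed to a possible reduction: the means with
$k\leq n/2$ are dominated by $C\sqrt n$ times the maximal function of the
Boolean heat semigroup, so a dimension-free weak-type bound for that function
would suffice. He regarded this as very challenging. For the Euclidean heat
maximal function, \citet{SpectorStockdale2026} obtained the bound $O(\log n)$
and \citet{WangEtAl2026} reduced it to $O(\log\log n)$. Even a Boolean version
of the latter result would leave an unbounded factor in Krause's problem.

We work with the spheres directly and determine $\psi_n$ at every level.

\begin{theorem}\label{thm:main}
For all $n\geq1$ and $\sqrt n\leq u\leq2^n$,
\begin{equation}\label{eq:main}
 \psi_n(u)\asymp\sqrt{\frac n{\log(eu/\sqrt n)}}.
\end{equation}
In particular, $\norm M_{L^1\to L^{1,\infty}}\asymp\sqrt n$.
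\end{theorem}

In high dimension the norm can be computed exactly.

\begin{theorem}\label{thm:exact}
There is a universal $n_0$ such that, for all $n\geq n_0$,
\[
 \norm M_{L^1\to L^{1,\infty}}=2^n\Big/\binom n{\lfloor n/2\rfloor}.
\]
The norm is attained by a point mass.
\end{theorem}

We do not compute $n_0$, and we do not decide whether the Boolean heat maximal
function has a dimension-free weak-type bound.

The factor $1/\sqrt{\log}$ in \eqref{eq:main} is the gain that Talagrand
conjectured for a fixed biased-coin convolution. \citet{Chen2026} proved that
conjecture up to an iterated logarithm, \citet{LuGuoFang2026} proved it in
full, and \citet{Shaposhnikov2026} gave another proof. We do not use their
theorem, but two devices of \citet{LuGuoFang2026} have analogues here. The first is to
split the ratio of a density across an edge into two powers and absorb one of
them in a weight, leaving only the deficit in an arithmetic--geometric mean
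inequality. The second is to perturb with strength $\alpha/\ell$, where $\ell$
is the logarithmic distance to the target level and $\alpha$ is fixed. Large
deviations then receive exponential weights, and the estimate closes by a
contraction.

Spherical means do not form a semigroup, so we work on the
generator and construct no coupling. As functions of the radius, the means
solve a damped wave equation. We smooth them in the radius by a window with
exponential tails and variance at least of order $\alpha n/\ell$. The
second-order term of the equation then returns at most half of the deficit,
which bounds the total deficit. Next, the windowed Fourier transform in the
radius is an approximate eigenfunction of the Laplacian of $G$ with a non-real
eigenvalue. The power splitting shows that the size of such a function is
controlled by the deficit. Consequently the mass seen from a point can rarely
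concentrate on one sphere whose radius is far from $n/2$. For radii near $n/2$,
a localization argument reduces the problem to small perturbations of a point
mass.

\vspace{1em}

\noindent\textbf{The role of AI in this proof.}
The arguments and the text are the work of an AI model. They have not been
refereed or formally verified.

\vspace{1em}

\noindent\textbf{Notation.}
The map $\sigma_i$ flips the $i$th coordinate, $B(y,R)$ is the closed Hamming
ball, and $\langle x,y\rangle=n-2d(x,y)$. Norms are taken with respect to
$\lam$. The constants $c,C>0$, and those implied by $\lesssim$, $\gtrsim$ and
$\asymp$, are universal.

\section{Preliminaries}\label{sec:prelim}

Throughout, $f\geq0$ and $\norm f_1=1$. We put $s_k=S_kf$ for $0\leq k\leq n$
and $s_k=0$ for all other integers $k$.

\subsection{Binomial weights}

Let $b_k=2^{-n}\binom nk$ and $c_k=\Lambda_nb_k\leq1$. Then $s_k\leq1/b_k$. We
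use the standard bounds $\sqrt n\leq\Lambda_n\leq2\sqrt n$. For
$0\leq k<\lfloor n/2\rfloor$,
\begin{equation}\label{eq:ratio}
 \frac{b_{k+1}}{b_k}=1+\frac{n-2k-1}{k+1}
 =\left(1-\frac{n-2k-1}{n-k}\right)^{-1}.
\end{equation}
Write $m=|n-2k|$. The numerators in \eqref{eq:ratio}, summed from $k$ to
$\lfloor n/2\rfloor-1$, add up to $\lfloor m^2/4\rfloor$. By symmetry we get
\begin{equation}\label{eq:binomial}
 c_k\leq e^{-\lfloor m^2/4\rfloor/n}\ \text{ for all }k,
 \qquad
 c_k\geq e^{-m^2/n}\ \text{ if }m\leq n/2.
\end{equation}

\subsection{Dirichlet form and deficit}

Let $Lw=\frac12\sum_i(w\circ\sigma_i-w)$. Inside a sum over $i$, a prime
denotes composition with $\sigma_i$. Thus
\begin{equation}\label{eq:parts}
 -\int\phi\,Lw\dd\lam=\frac14\sum_i\int(w'-w)(\phi'-\phi)\dd\lam.
\end{equation}
For real $v$, put $\cE(v)=-\int vLv\dd\lam$. The logarithmic Sobolev inequality
of \citet{Gross1975} states that
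$\int v^2\log(v^2/\norm v_2^2)\dd\lam\leq2\cE(v)$. Jensen's inequality for the
probability measure $v^2\dd\lam/\norm v_2^2$ turns it into
\begin{equation}\label{eq:lsi}
 \norm v_2^2\log\frac{\norm v_2^2}{\norm v_1^2}\leq2\cE(v).
\end{equation}

For $g\geq1$ with edge ratios $Y_i=g'/g$, define the \emph{deficit}
\begin{equation}\label{eq:deficit}
 \cD(g)=\frac14\sum_i\int\left(\frac1g+\frac1{g'}\right)
          \left(Y_i+Y_i^{-1}-2\right)\dd\lam.
\end{equation}
The integrand equals $(g'-g)^2(g+g')/(gg')^2$. By \eqref{eq:parts} and
$g+g'\geq2$,
\begin{equation}\label{eq:deficit-facts}
 \cD(g)=\int g^{-2}Lg\dd\lam,
 \qquad
 2\cE(1-1/g)\leq\cD(g).
\end{equation}

\subsection{Radial windows}

For a complex sequence $a$ on $\Z$ and $j\in\Z$, write
$[a]_j=\sum_ra(r)s_{j+r}$, which is a function on $G$. Define
\begin{gather*}
 \Delta a(r)=a(r+1)-2a(r)+a(r-1),\qquad
 \nabla a(r)=a(r+1)-a(r-1),\\
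 a^\sharp(r)=\tfrac12\big(a(r+1)+a(r-1)+r\nabla a(r)\big).
\end{gather*}
A point of a sphere of radius $k$ has $n-k$ outer and $k$ inner neighbors.
Hence $2Ls_k=(n-k)s_{k+1}+ks_{k-1}-ns_k$ for $0\leq k\leq n$. Collecting the
coefficient of each $s_k$ gives
\begin{equation}\label{eq:window-identity}
 L[a]_j=\frac n4[\Delta a]_j-\frac{n-2j}4[\nabla a]_j+[a^\sharp]_j
 -\frac{n+1}2\big(a(-1-j)s_0+a(n+1-j)s_n\big).
\end{equation}
We call the last term the boundary term.

The \emph{window of width} $H\geq1$ is the probability vector $q$ on $\Z$ with
$q(r)$ proportional to $1/\cosh(r/H)$. The first two derivatives of $1/\cosh$
are bounded in modulus by $1/\cosh$, so
\begin{equation}\label{eq:window}
 q(r)\asymp\frac{e^{-|r|/H}}H,\qquad
 |q(r\pm1)-q(r)|\leq\frac{2q(r)}H,\qquad
 |\Delta q(r)|\lesssim\frac{q(r)}{H^2}.
\end{equation}
The mass at scale $H$ around the radius $k$ is the function
\[
 F_H(k)=\sum_re^{-|r|/H}s_{k+r}.
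\]
It satisfies $F_H(k)\geq s_k$ and
\begin{equation}\label{eq:window-mass}
 [q]_j\asymp F_H(k)/H\quad\text{whenever }|j-k|\leq H.
\end{equation}

\section{Main proof}\label{sec:main-proof}

For a level $u\in[\sqrt n,2^n]$ we write $\ell=\log(eu/\sqrt n)$, so that
$1\leq\ell\leq2n$. Both theorems rest on the following estimate for radii away
from $n/2$.

\begin{proposition}\label{prop:off-center}
For every $\omega\geq1/2$,
\[
 u\lam\left(\left\{\max_{|n-2k|\geq\omega\sqrt{n\ell}}s_k\geq u\right\}\right)
 \lesssim\omega^{-1/5}\sqrt{\frac n\ell}.
\]
\end{proposition}

We prove it in Section~\ref{sec:off-center}, and first deduce
Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $\ell\leq4$, the upper bound follows from $\psi_n(u)\leq u$. If $\ell>4$,
then $\ell\leq1+n\log2$ forces $n\geq5$ and $\ell\leq n$. For
$|n-2k|<\frac12\sqrt{n\ell}$, \eqref{eq:binomial} then gives
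\[
 s_k\leq\Lambda_n/c_k\leq2\sqrt n\,e^{\ell/4}<\sqrt n\,e^{\ell-1}=u.
\]
The other radii are covered by Proposition~\ref{prop:off-center} with
$\omega=1/2$.

For the lower bound, fix a small universal $c$. If $\ell\geq cn$, take for $f$
the normalized indicator of a set of $\lfloor2^n/u\rfloor$ points. Then
$s_0\geq u$ on this set, so $\psi_n(u)\geq1/2$. If $u\leq\Lambda_n$, then
$\psi_n(u)=u\geq\sqrt n$. In the remaining case, let $k<\lfloor n/2\rfloor$ be
the largest index with $b_k\leq1/u$. Since $c_{k+1}>e^{1-\ell}$,
\eqref{eq:binomial} gives $n-2k\lesssim\sqrt{n\ell}$. As $\ell<cn$, every
integer $i$ with $k-\sqrt{n/\ell}\leq i\leq k$ is at least $n/4$, and
\eqref{eq:ratio} gives $b_{i+1}/b_i\leq1+C\sqrt{\ell/n}$. Starting from
$b_{k+1}>1/u$, we get $1/u\lesssim b_i\leq1/u$ for all these $i$. A point mass
therefore yields $\psi_n(u)\geq u\sum_ib_i\gtrsim\sqrt{n/\ell}$.
\end{proof}

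We prove Proposition~\ref{prop:off-center} one dyadic block at a time. Fix a
real number $J$ with $\frac12\sqrt{n\ell}\leq J\leq n$, and let
\[
 K_J=\{k\in\Z:J\leq n-2k<2J\},\qquad
 I_J=\{j\in\Z:J\leq n-2j\leq4J\}.
\]
Fix the universal constant $\alpha=20$ and put
\[
 W=\sqrt{\alpha n/\ell},\qquad T=J/\ell.
\]
A width $H$ is \emph{admissible} if $W\leq H\leq\max\{W,T\}$. Such a width
satisfies
\begin{equation}\label{eq:admissible}
 H\geq1,\qquad \frac n{H^2}\leq\frac\ell\alpha,\qquad
 \frac nH\leq J,\qquad H\lesssim J.
\end{equation}
If $k\in K_J$, every integer in $[k-\min\{H,J\},k]$ lies in $I_J$. Thus
\begin{equation}\label{eq:many-indices}
 \#\{j\in I_J:|j-k|\leq H\}\gtrsim H\quad\text{for }k\in K_J.
\end{equation}
Given an admissible $H$, its window $q$, and a level $\eta\geq u/W$, define
\[
 g_j=1+\frac{[q]_j}\eta,\qquad v_j=1-\frac1{g_j}.
\]

The first key lemma says that the mass of $f$ spends only about $T$ radii near
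the level $\eta$. It is the counterpart for spheres of the time-smoothed
profile estimate of \citet[Lemma~4]{Chen2026}, and is proved in
Section~\ref{sec:profile}.

\begin{lemma}[Radius-smoothed profile]\label{lem:profile}
For every admissible $H$ and every $\eta\geq u/W$,
\begin{equation}\label{eq:profile}
 \sum_{j\in I_J}\cD(g_j)\lesssim\frac J\eta,
 \qquad
 \sum_{j\in I_J}\norm{v_j}_2^2\lesssim\frac T\eta.
\end{equation}
Moreover,
\begin{equation}\label{eq:wide}
 \lam\left(\left\{\max_{k\in K_J}F_H(k)\geq\eta H\right\}\right)
 \lesssim\frac T{\eta H}.
\end{equation}
\end{lemma}

The second key lemma bounds the set on which a narrow range of radii carries
much of the mass of a wide one. It is proved in
Section~\ref{sec:anti-concentration} by the power splitting.

\begin{lemma}[Radial anti-concentration]\label{lem:anti}
Let $\alpha n/J\leq h\leq T/4$ and $H=\sqrt{hT}$. For every $\eta\geq u/W$ and
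$A>0$,
\[
 \lam\big(\{F_h(k)\geq A\text{ and }F_H(k)\leq\eta H
            \text{ for some }k\in K_J\}\big)
 \lesssim\frac{\eta Hh}{A^2}\log^2\frac Th.
\]
\end{lemma}

\subsection{Off-center estimate}\label{sec:off-center}

\begin{proof}[Proof of Proposition~\ref{prop:off-center}]
Put $N=J^2/(\alpha n\ell)$, so that $T=N^{1/2}W$. We show that
\begin{equation}\label{eq:block}
 u\lam\left(\left\{\max_{k\in K_J}s_k\geq u\right\}\right)\lesssim WN^{-1/10},
\end{equation}
and then sum over the blocks.

\medskip
\noindent\emph{Step 1: the first blocks.}
Suppose $N<16$. Apply \eqref{eq:wide} with $H=W$ and $\eta=u/W$. Since
$F_W(k)\geq s_k$, the left side of \eqref{eq:block} is $\lesssim T\leq4W$.

\medskip
\noindent\emph{Step 2: the distant blocks.}
Suppose $N\geq16$, and set
\[
 h_0=WN^{-1/2},\qquad h_1=W,\qquad h_2=WN^{1/4},\qquad \eta=uN^{3/8}/W.
\]
Then $h_0=\alpha n/J$, $h_1=\sqrt{h_0T}\leq T/4$ and $h_2=\sqrt{h_1T}$. If
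$s_k\geq u$ at a point, then one of the following holds there:
\begin{enumerate}
\item[(i)] $F_{h_0}(k)\geq u$ and $F_{h_1}(k)\leq\eta h_1$;
\item[(ii)] $F_{h_1}(k)\geq\eta h_1$ and $F_{h_2}(k)\leq\eta h_2$;
\item[(iii)] $F_{h_2}(k)\geq\eta h_2$.
\end{enumerate}
Use Lemma~\ref{lem:anti} for (i) and (ii), and \eqref{eq:wide} for (iii). The
three bounds balance, because
\[
 \frac{\eta h_1h_0}{u^2}
 =\frac{\eta h_2h_1}{(\eta h_1)^2}
 =\frac T{\eta h_2}
 =\frac WuN^{-1/8}.
\]
The left side of \eqref{eq:block} is therefore
$\lesssim WN^{-1/8}\log^2N\lesssim WN^{-1/10}$.

\medskip
\noindent\emph{Step 3: summation.}
Sum \eqref{eq:block} over $J=2^p\omega\sqrt{n\ell}\leq n$ with $p=0,1,\ldots$.
Here $N=4^p\omega^2/\alpha$, so the sum is $\lesssim W\omega^{-1/5}$. This
covers the radii below $n/2$. The others follow from $s_{n-k}(x)=s_k(-x)$.
\end{proof}

\subsection{The exact norm}\label{sec:exact}

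Let $\dd\nu=f\dd\lam$, and for $t\geq1$ let $E_t=\{Mf\geq t\Lambda_n\}$. A point
$x$ lies in $E_t$ exactly when some sphere $S$ centered at $x$, of radius $k$
say, has $\nu(S)\geq tc_k$. We call such a sphere a \emph{witness} for $x$. For
any $U\subseteq G$, the weak-type bound of Theorem~\ref{thm:main}, applied to
$f\1_{G\setminus U}$, gives
\begin{equation}\label{eq:witness}
 \lam(\{x:x\text{ has a witness disjoint from }U\})\leq C\nu(G\setminus U).
\end{equation}

We need two more lemmas, both proved in Section~\ref{sec:technical}. By the
first, a function that does as well as a point mass is concentrated on a ball
of bounded radius. By the second, a slab around the equator of that ball is
then only partly covered.

\begin{lemma}[Localization]\label{lem:localization}
For every $0<\delta<1$ there are $R$ and $n_1$, depending only on $\delta$,
with the following property. If $n\geq n_1$ and $t\lam(E_t)\geq1$, then
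$\nu(B(y,R))\geq(1-\delta)t$ for some $y\in G$.
\end{lemma}

\begin{lemma}[Uncovered slab]\label{lem:slab}
Let $1<t\leq2$, $\varepsilon=1-\max_y\nu(\{y\})$ and $\tau=t-1+\varepsilon$. If
$R\geq0$ and $\tau n\geq48^2(R+1)^2$, then for every $y\in G$,
\[
 1-\lam(E_t)\geq c\sqrt\tau-C\nu(G\setminus B(y,R)).
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
A point mass gives the lower bound $\Lambda_n$, and $\psi_n(u)\leq\Lambda_n$ for
$u\leq\Lambda_n$. If the theorem fails, then along a sequence $n\to\infty$
there are $f$ and $t>1$ with $t\lam(E_t)>1$. Lemma~\ref{lem:localization}
forces $t\to1$. Define $\varepsilon$ and $\tau$ as in Lemma~\ref{lem:slab}, and
note that
\begin{equation}\label{eq:small-complement}
 1-\lam(E_t)<1-1/t<t-1\leq\tau.
\end{equation}

Suppose $\varepsilon\geq\varepsilon_0>0$ along a subsequence. Apply
Lemma~\ref{lem:slab} to the ball given by Lemma~\ref{lem:localization}. For
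large $n$ we get $1-\lam(E_t)\geq c\sqrt{\varepsilon_0}-C\delta$. For a small
fixed $\delta$, this contradicts \eqref{eq:small-complement} and $t\to1$. Hence
$\tau\to0$.

Now let $y$ be a heaviest atom of $\nu$. If $\tau\geq48^2/n$, then
Lemma~\ref{lem:slab} with $R=0$ and \eqref{eq:small-complement} give
$\tau>c\sqrt\tau-C\tau$, which is impossible for small $\tau$. If
$\tau<48^2/n$, consider the points $x$ with $d(x,y)=\lfloor n/2\rfloor$. The
sphere centered at $x$ and passing through $y$ is not a witness, since it would
need mass at least $t>1$. By \eqref{eq:witness} with $U=\{y\}$,
\[
 \tau>1-\lam(E_t)\geq\frac1{\Lambda_n}-C\varepsilon
 \geq\frac1{2\sqrt n}-C\tau.
\]
This is impossible for large $n$.
\end{proof}

\section{Power splitting and radial anti-concentration}\label{sec:power}

This section proves Lemmas~\ref{lem:profile} and~\ref{lem:anti}. Let $H$ be
admissible, let $q$ be its window, and let $\eta\geq u/W$. Then
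\begin{equation}\label{eq:mass}
 \norm{v_j}_1\leq\norm{g_j-1}_1\leq1/\eta\leq\sqrt\alpha\,e^{1-\ell}.
\end{equation}
If $|a|\leq q$, the boundary term in \eqref{eq:window-identity} has $L^1$ norm
at most
\[
 \beta_j=n\big(q(-1-j)+q(n+1-j)\big).
\]
These numbers satisfy
\begin{equation}\label{eq:boundary}
 \sum_{j\in I_J}\beta_j\lesssim J.
\end{equation}
Indeed, the sum is at most $2n$, which suffices when $J\geq n/8$. When $J<n/8$,
every $j\in I_J$ lies in $(n/4,n/2)$, and then
$\beta_j\lesssim(n/H)e^{-n/(4H)}\lesssim1$.

\subsection{Power splitting}\label{sec:splitting}

For $w=g\phi$ we have $Lw/g=\frac12\sum_i(Y_i\phi'-\phi)$, where $Y_i/2$ is the
reverse jump rate attached to $g$. Like \citet{LuGuoFang2026}, we factor
$Y_i$ into two powers and absorb one of them in a weight. Our factorization is
$Y_i=Y_i^{-1/2}Y_i^{3/2}$, and the weight is $g^{-1/2}$. With these exponents,
the remainder left by the two ends of an edge is bounded by the integrand of
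\eqref{eq:deficit} for every value of $Y_i$. For real functions, conjugating a
Dirichlet form by a weight is also the method of \citet{Davies1987}.

\begin{proposition}[Sector inequality]\label{prop:sector}
Let $g\geq1$, and let $w:G\to\mathbb C$ satisfy $|w|\leq g$. If
$Lw=\zeta w+\cR$ with $\zeta\in\mathbb C$, then
\begin{equation}\label{eq:sector}
 \big(|\Im\zeta|-|\Re\zeta|\big)\norm{g^{-3/2}w}_2^2
 \leq7\cD(g)+2\int g^{-3}|w||\cR|\dd\lam.
\end{equation}
\end{proposition}

\begin{proof}
Put $z=g^{-3/2}w$ and $Q=-\int g^{-3}\bar w\,Lw\dd\lam$. Fix an edge with ratio
$Y=g'/g$, and let $P=z'\bar z$, so that $|P|\leq(gg')^{-1/2}$. When $Q$ is
written in the form \eqref{eq:parts}, this edge contributes the integrand
\[
 X=(w'-w)\big((g')^{-3}\bar w'-g^{-3}\bar w\big)
  =|z|^2+|z'|^2-Y^{3/2}P-Y^{-3/2}\bar P.
\]
By $|z|^2+|z'|^2\geq2|P|$ and Cauchy--Schwarz,
\begin{align*}
 |\Im X|-\Re X
 &\leq|Y^{3/2}-Y^{-3/2}|\,|\Im P|+(Y^{3/2}+Y^{-3/2})\Re P-2|P|\\
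 &\leq\left(\sqrt{2(Y^3+Y^{-3})}-2\right)|P|.
\end{align*}
Let $y=Y+Y^{-1}\geq2$. Then $Y^3+Y^{-3}=y^3-3y\geq y^3/4$, and so
\[
 \sqrt{2(y^3-3y)}-2=\frac{2(y-2)(y+1)^2}{\sqrt{2(y^3-3y)}+2}
 \leq7\sqrt{y+2}\,(y-2).
\]
Since $\sqrt{y+2}\,(gg')^{-1/2}=1/g+1/g'$, summing over the edges gives
\[
 |\Im Q|-\Re Q\leq7\cD(g).
\]
Substituting $Q=-\zeta\norm z_2^2-\int g^{-3}\bar w\,\cR\dd\lam$ proves
\eqref{eq:sector}.
\end{proof}

\subsection{Profile contraction}\label{sec:profile}

\begin{proof}[Proof of Lemma~\ref{lem:profile}]
We first claim that
\begin{equation}\label{eq:profile-by-deficit}
 \ell\norm{v_j}_2^2\leq2\cD(g_j)+2\sqrt\alpha/\eta.
\end{equation}
If $\norm{v_j}_2^2\leq e^{\ell/2}/\eta^2$, this follows from \eqref{eq:mass}
and $\ell e^{1-\ell/2}\leq2$. Otherwise the logarithm in \eqref{eq:lsi} is at
least $\ell/2$, and the claim follows from \eqref{eq:deficit-facts}.

Next apply \eqref{eq:window-identity} with $a=q$. By \eqref{eq:window}, we have
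$|q^\sharp(r)|\lesssim(1+|r|/H)q(r)$, so $\sum_r|q^\sharp(r)|\lesssim1$. Hence
\[
 Lg_j=\frac{n-j}2(g_{j+1}-g_j)+\frac j2(g_{j-1}-g_j)+\cR_j,
 \qquad
 \norm{\cR_j}_1\lesssim\frac{1+\beta_j}\eta.
\]
Also $|g_{j\pm1}-g_j|\leq2(g_j-1)/H$ by \eqref{eq:window}. This pointwise bound
is where the exponential tails of the window are used. It gives
\[
 0\leq\frac{g_{j\pm1}-g_j}{g_j^2}-(v_{j\pm1}-v_j)
 =\frac{(g_{j\pm1}-g_j)^2}{g_j^2g_{j\pm1}}\leq\frac{4v_j^2}{H^2}.
\]
For $j\in I_J$ we have $-3n/2\leq j\leq n/2$, so the positive parts of
$(n-j)/2$ and $j/2$ add up to at most $5n/4$. Put $V_j=\int v_j\dd\lam$.
Multiply the equation for $Lg_j$ by $g_j^{-2}$ and integrate. By
\eqref{eq:deficit-facts},
\begin{equation}\label{eq:deficit-step}
 \cD(g_j)\leq\frac n4(V_{j+1}-2V_j+V_{j-1})+\frac{n-2j}4(V_{j+1}-V_{j-1})
 +\frac{5n}{H^2}\norm{v_j}_2^2+\norm{\cR_j}_1.
\end{equation}

Now sum over $j\in I_J$, using $0\leq V_j\leq1/\eta$ and
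$|V_{j+1}-V_j|\leq2/(\eta H)$. The first term on the right telescopes to at
most $n/(\eta H)\leq J/\eta$. The second contributes $O(J/\eta)$ after
summation by parts, and so does the last by \eqref{eq:boundary}. For the third
we use $n/H^2\leq\ell/\alpha$ and \eqref{eq:profile-by-deficit}. The result is
\[
 \sum_{j\in I_J}\cD(g_j)
 \leq\frac{10}\alpha\sum_{j\in I_J}\cD(g_j)+\frac{CJ}\eta.
\]
Since $10/\alpha=1/2$, the first bound in \eqref{eq:profile} follows. The
second then follows from \eqref{eq:profile-by-deficit}.

Finally, suppose $F_H(k)\geq\eta H$ at a point, for some $k\in K_J$. By
\eqref{eq:window-mass} and \eqref{eq:many-indices}, we have
$\sum_{j\in I_J}v_j^2\gtrsim H$ there. Markov's inequality gives
\eqref{eq:wide}.
\end{proof}

\subsection{Radial anti-concentration}\label{sec:anti-concentration}

\begin{proof}[Proof of Lemma~\ref{lem:anti}]
The hypotheses imply that $H=\sqrt{hT}$ is admissible, that $H\geq2h$, and that
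$1/h\leq J/n\leq1$. For real $\theta$, define
\[
 a_\theta(r)=q(r)e^{\ii\theta r},\qquad
 w_{j,\theta}=[a_\theta]_j/\eta,\qquad
 z_{j,\theta}=g_j^{-3/2}w_{j,\theta}.
\]
Then $|w_{j,\theta}|\leq g_j-1$ and $|z_{j,\theta}|\leq v_j$.

\medskip
\noindent\emph{Step 1: an approximate eigenfunction.}
Let $j\in I_J$ and $1/H\leq\theta\leq1/h$. Direct computation and
\eqref{eq:window} give
\begin{align*}
 e^{-\ii\theta r}\Delta a_\theta(r)
 &=2(\cos\theta-1)q(r)+\cos\theta\,\Delta q(r)+\ii\sin\theta\,\nabla q(r),\\
 e^{-\ii\theta r}\nabla a_\theta(r)
 &=2\ii\sin\theta\,q(r)+O(q(r)/H),
\end{align*}
and hence $|a_\theta^\sharp(r)|\lesssim(1+\theta|r|)q(r)$. We also have
$n/H^2\leq n\theta/H\leq J/H$ and $1\lesssim J/H$. Thus
\eqref{eq:window-identity} becomes
\[
 Lw_{j,\theta}=\zeta w_{j,\theta}+\cR^{(1)}+\cR^{(2)},
 \qquad
 \zeta=-\frac n2(1-\cos\theta)-\ii\,\frac{n-2j}2\sin\theta,
\]
where $\cR^{(2)}$ comes from the boundary term and
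\[
 |\cR^{(1)}|\lesssim\frac JH(g_j-1)+\frac\theta\eta\sum_r|r|q(r)s_{j+r},
 \qquad
 \norm{\cR^{(2)}}_1\leq\frac{\beta_j}\eta.
\]
By Cauchy--Schwarz,
\[
 \left(\frac1\eta\sum_r|r|q(r)s_{j+r}\right)^2
 \leq\frac{g_j-1}\eta\sum_rr^2q(r)s_{j+r}.
\]
Since $\sum_rr^2q(r)\lesssim H^2$ and $g_j\geq1$, it follows that
\begin{equation}\label{eq:error}
 \norm{g_j^{-3/2}\cR^{(1)}}_2
 \lesssim\frac JH\norm{v_j}_2+\frac{\theta H}{\sqrt\eta}.
\end{equation}

\medskip
\noindent\emph{Step 2: decay in the frequency.}
Because $\theta\leq J/n\leq1$,
\[
 |\Im\zeta|-|\Re\zeta|\geq\frac J2\sin\theta-\frac{n\theta^2}4
 \geq\frac{J\theta}6.
\]
Apply Proposition~\ref{prop:sector} to $g_j$ and $w_{j,\theta}$. With
\eqref{eq:error} and $g_j^{-3}|w_{j,\theta}|\leq1$, it gives
\[
 J\theta\norm{z_{j,\theta}}_2^2
 \lesssim\cD(g_j)+\frac{\beta_j}\eta
 +\norm{z_{j,\theta}}_2
  \left(\frac JH\norm{v_j}_2+\frac{\theta H}{\sqrt\eta}\right).
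\]
By Young's inequality,
\[
 \norm{z_{j,\theta}}_2^2
 \lesssim\frac{\cD(g_j)+\beta_j/\eta}{J\theta}
 +\frac{\norm{v_j}_2^2}{\theta^2H^2}+\frac{H^2}{\eta J^2}.
\]
Sum over $j$ using \eqref{eq:profile} and \eqref{eq:boundary}. Since $H^2=hT$,
$T\leq J$ and $h\theta\leq1$,
\[
 \sum_{j\in I_J}\norm{z_{j,\theta}}_2^2
 \lesssim\frac1\eta\left(\frac1\theta+\frac T{\theta^2H^2}+\frac{H^2}J\right)
 \lesssim\frac1{\eta h\theta^2}.
\]
For $0\leq\theta\leq1/H$, the bound $|z_{j,\theta}|\leq v_j$ and
\eqref{eq:profile} show that the same sum is $\lesssim T/\eta=H^2/(\eta h)$.
Define $\Gamma_j=h\int_0^{1/h}|w_{j,\theta}|\dd\theta$. Minkowski's inequality
in $L^2(I_J\times G)$ now yields
\begin{equation}\label{eq:Gamma}
 \sum_{j\in I_J}\int g_j^{-3}\Gamma_j^2\dd\lam
 \lesssim\frac h\eta
  \left(\int_0^{1/h}\min\{H,1/\theta\}\dd\theta\right)^2
 \lesssim\frac h\eta\log^2\frac Th.
\end{equation}

\medskip
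\noindent\emph{Step 3: from frequencies to radii.}
We use the argument of \citet{Esseen1966} for concentration functions. The
kernel
\[
 h\int_{-1/h}^{1/h}(1-h|\theta|)e^{\ii\theta r}\dd\theta
 =\left(\frac{\sin(r/2h)}{r/2h}\right)^2
\]
is nonnegative, and exceeds $1/2$ for $|r|\leq h$. Since
$|w_{j,-\theta}|=|w_{j,\theta}|$, for every real $r_0$ we get
\begin{equation}\label{eq:esseen}
 \frac1\eta\sum_{|r-r_0|\leq h}q(r)s_{j+r}\leq4\Gamma_j.
\end{equation}
Let $|j-k|\leq H$. Because $H\geq2h$, every integer $m$ satisfies
\[
 e^{-|m-k|/h}\leq e^{-|m-k|/(2h)}e^{-|m-k|/H}
 \lesssim e^{-|m-k|/(2h)}Hq(m-j).
\]
Multiply by $s_m$, split the sum over $m$ into intervals of length $2h$, and
apply \eqref{eq:esseen} to each. This gives $F_h(k)\lesssim\eta H\Gamma_j$.

Suppose now that $F_h(k)\geq A$ and $F_H(k)\leq\eta H$ at a point, with
$k\in K_J$. For $|j-k|\leq H$ we then have $\Gamma_j\gtrsim A/(\eta H)$, and
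$g_j\lesssim1$ by \eqref{eq:window-mass}. By \eqref{eq:many-indices},
\[
 \sum_{j\in I_J}g_j^{-3}\Gamma_j^2\gtrsim\frac{A^2}{\eta^2H}
\]
at that point. Markov's inequality and \eqref{eq:Gamma} finish the proof.
\end{proof}

\section{Technical Results}\label{sec:technical}

\subsection{Proof of Lemma~\ref{lem:localization}}

If $t\lam(E_t)\geq1$, then $\psi_n(u)\geq\sqrt n$ at the level $u=t\Lambda_n$.
By Theorem~\ref{thm:main}, $\ell$ is then bounded, so $t\leq t_0$ for a
universal $t_0$.

Let $\Psi(v)$ be the probability that $e^{-X^2/2}\leq v$, where $X$ is a
standard Gaussian variable. Then $\Psi(0)=0$, $\Psi(1)=1$, and
$\Psi'(v)=(\pi\log(1/v))^{-1/2}$ is strictly increasing on $(0,1)$. Hence there
is $\vartheta<1$ such that $\Psi(v)\leq\vartheta v$ for
$0\leq v\leq1-\delta/2$. Fix $0<\xi<1$ with
\[
 (1+\xi)^2(1-\delta)\leq1-\delta/2,
 \qquad
 (1+\xi)^2\vartheta+3t_0\xi<1.
\]
All parameters below depend only on $\delta$, and $n$ is large in terms of
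them.

We discard two sets of centers. First, by Proposition~\ref{prop:off-center},
there is $Z$ such that the points having a witness of radius $k$ with
$|n-2k|\geq Z\sqrt n$ form a set of measure at most $\xi$. Put
$\gamma=e^{-Z^2}$. By \eqref{eq:binomial}, the other radii have
$c_k\geq\gamma$. Second, if $d(y,y')=m\geq1$, the points equidistant from $y$
and $y'$ have measure at most $1/\Lambda_m\leq m^{-1/2}$. By Markov's
inequality there is therefore $D$ such that
\begin{equation}\label{eq:far-pairs}
 (\nu\otimes\nu)\big(\{(y,y'):d(y,y')>D,\ d(x,y)=d(x,y')\}\big)
 \leq\xi\gamma^2/2
\end{equation}
for all $x$ outside a set of measure $\xi$.

Call a ball of radius $D$ \emph{heavy} if its $\nu$-mass is at least
$\gamma/2$, and join two heavy balls when they intersect. The unions
$U_1,\ldots,U_p$ of the connected components are disjoint, so $p\leq2/\gamma$.
In a shortest chain of heavy balls, those in odd positions are pairwise
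disjoint, so the chain has at most $4/\gamma$ members. Each $U_i$ therefore
lies in a ball $B(y_i,R)$ with $R=8D/\gamma$. Suppose, for a contradiction,
that every ball of radius $R$ has mass less than $(1-\delta)t$.

Let $x\in E_t$ lie outside the two discarded sets, and let $S$ be a witness for
$x$, of radius $k$. Then $\nu(S)\geq tc_k\geq\gamma$. By \eqref{eq:far-pairs},
some $y\in S$ satisfies $\nu(S\setminus B(y,D))\leq\xi\nu(S)/2$. Thus
\[
 \nu(B(y,D))\geq(1-\xi/2)tc_k\geq\frac{tc_k}{1+\xi}\geq\frac\gamma2,
\]
and $B(y,D)\subseteq U_i$ for some $i$. In particular,
$|\langle x,y_i\rangle-(n-2k)|\leq2R$. By the de Moivre--Laplace theorem,
$c_k=(1+o(1))e^{-(n-2k)^2/(2n)}$ uniformly for $|n-2k|\leq Z\sqrt n$. For large
$n$ it follows that
\[
 e^{-\langle x,y_i\rangle^2/(2n)}\leq(1+\xi)c_k
 \leq(1+\xi)^2\nu(U_i)/t.
\]
The right side is at most $1-\delta/2$. By the central limit theorem, the
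points $x$ for which the left side is at most the right side have measure at
most $\vartheta(1+\xi)^2\nu(U_i)/t+o(1)$. The error is uniform because $\Psi$
is continuous. Summing over $i$ and adding the discarded sets, we find for
large $n$ that
\[
 t\lam(E_t)\leq(1+\xi)^2\vartheta+3t_0\xi<1.
\]
This contradicts the hypothesis. \qed

\subsection{Proof of Lemma~\ref{lem:slab}}

Put $a=\sqrt{\tau n}/12$, so that $a\geq4(R+1)$, and let
$\Sigma_a=\{x:|\langle x,y\rangle|\leq a\}$. This slab consists of at least
$\lfloor a\rfloor\geq4$ spheres centered at $y$. Since $\tau\leq2$,
\eqref{eq:binomial} gives $\lam(\Sigma_a)\gtrsim\sqrt\tau$. Passing to
$\Sigma_{a+2}$ adds two spheres, neither of them larger than any sphere in
$\Sigma_a$. Hence $\lam(\Sigma_{a+2})\leq\frac32\lam(\Sigma_a)$.

Let $y'\neq y''$, and choose a coordinate $i$ in which they differ. If
$x\in\Sigma_a$ is equidistant from $y'$ and $y''$, then $\sigma_ix$ lies in
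$\Sigma_{a+2}$ and is not equidistant from them. The equidistant points of
$\Sigma_a$ therefore have measure at most
$\frac12\lam(\Sigma_{a+2})\leq\frac34\lam(\Sigma_a)$. Define
\[
 \Pi(x)=(\nu\otimes\nu)(\{d(x,y')\neq d(x,y'')\}),
 \qquad
 \Pi_0=(\nu\otimes\nu)(\{y'\neq y''\})\geq\varepsilon.
\]
Then $\Pi\leq\Pi_0$, and the average of $\Pi$ over $\Sigma_a$ is at least
$\Pi_0/4$. Consequently $\Pi\geq\Pi_0/8$ on a set $\Sigma'\subseteq\Sigma_a$
with $\lam(\Sigma')\geq\lam(\Sigma_a)/7$. Every sphere $S$ centered at a point
of $\Sigma'$ satisfies $\nu(S)^2\leq1-\varepsilon/8$, and so
$\nu(S)\leq1-\varepsilon/16$.

If such a sphere has radius $k$ and meets $B(y,R)$, then
$|n-2k|\leq a+2R\leq2a$. By \eqref{eq:binomial} and $1<t\leq2$,
\[
 tc_k\geq t\left(1-\frac\tau{36}\right)\geq t-\frac\tau{18}
 >1-\frac\varepsilon{16}.
\]
So the sphere is not a witness. Every point of $\Sigma'\cap E_t$ therefore has
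a witness disjoint from $B(y,R)$, and \eqref{eq:witness} gives
\[
 1-\lam(E_t)\geq\lam(\Sigma')-C\nu(G\setminus B(y,R)).
\]
Since $\lam(\Sigma')\gtrsim\sqrt\tau$, the lemma follows. \qed

\begin{thebibliography}{11}

\bibitem[Chen(2025)]{Chen2026}
Y.~Chen.
\newblock Talagrand's convolution conjecture up to loglog via perturbed reverse
heat.
\newblock \emph{arXiv:2511.19374v2}, 2025.

\bibitem[Davies(1987)]{Davies1987}
E.~B. Davies.
\newblock Explicit constants for Gaussian upper bounds on heat kernels.
\newblock \emph{American Journal of Mathematics}, 109:319--333, 1987.

\bibitem[Esseen(1966)]{Esseen1966}
C.-G. Esseen.
\newblock On the Kolmogorov--Rogozin inequality for the concentration function.
\newblock \emph{Zeitschrift f\"ur Wahrscheinlichkeitstheorie und Verwandte
Gebiete}, 5:210--216, 1966.

\bibitem[Gross(1975)]{Gross1975}
L.~Gross.
\newblock Logarithmic Sobolev inequalities.
\newblock \emph{American Journal of Mathematics}, 97:1061--1083, 1975.

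\bibitem[Harrow et~al.(2014)]{HKS2014}
A.~W. Harrow, A.~Kolla, and L.~J. Schulman.
\newblock Dimension-free $L_2$ maximal inequality for spherical means in the
hypercube.
\newblock \emph{Theory of Computing}, 10:55--75, 2014.

\bibitem[Krause(2013)]{Krause2013}
B.~Krause.
\newblock Dimension-free maximal inequalities for spherical means in the
hypercube.
\newblock \emph{arXiv:1309.4466}, 2013.

\bibitem[Lu et~al.(2026)]{LuGuoFang2026}
J.~Lu, S.~Guo, and E.~X. Fang.
\newblock Weak-type bounds for convolution on the Boolean hypercube.
\newblock \emph{arXiv:2608.15515}, 2026.

\bibitem[Shaposhnikov(2026)]{Shaposhnikov2026}
A.~Shaposhnikov.
\newblock Some remarks on Talagrand's convolution conjecture.
\newblock \emph{arXiv:2609.11290}, 2026.

\bibitem[Spector and Stockdale(2026)]{SpectorStockdale2026}
D.~Spector and C.~B. Stockdale.
\newblock The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal
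function is $O(\sqrt n\log n)$.
\newblock \emph{arXiv:2609.05377}, 2026.

\bibitem[Talagrand(1989)]{Talagrand1989}
M.~Talagrand.
\newblock A conjecture on convolution operators, and a non-Dunford--Pettis
operator on $L^1$.
\newblock \emph{Israel Journal of Mathematics}, 68:82--88, 1989.

\bibitem[Wang et~al.(2026)]{WangEtAl2026}
Z.~Wang, J.~Yu, F.~Zhang, X.~Zhang, and S.~Zhao.
\newblock The Lebesgue differentiation theorem in infinite dimensions.
\newblock \emph{arXiv:2612.15441}, 2026.

\end{thebibliography}

\end{document}
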